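\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L_\nu}
\newcommand{\MM}{\mathcal M_{\mathcal L_\nu}}
\newcommand{\GG}{G_{\mathcal L_\nu}}
\newcommand{\Sj}{S^j_{\mathcal L_\nu}}
\newcommand{\NN}{\mathcal N}
\newcommand{\Aloc}{A^{\mathrm{loc}}}
\newcommand{\sh}{\mathsf S}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\sgn}{sgn}

\title[Weights for Laguerre singular integrals]{Necessary and sufficient
conditions on weights for singular integrals associated with Laguerre expansions}
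\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$, $\nu\in(-1,\infty)^n$, be the Laguerre operator of Hermite type on
$\mathbb R^n_+$, and let $1<p<\infty$. We prove that its heat maximal function is
bounded on $L^p_w$ if and only if $w$ satisfies a local Muckenhoupt condition
adapted to $\nu$ and the exponential growth rate $\Lambda(w)$ of $w$ in the Agmon
distance is less than $p$. The same conditions characterize the boundedness of
the vertical square function, and that of the Riesz transforms together with
their adjoints. For a single Riesz transform we find the exact local condition.
Under it, the transform is bounded if $\Lambda(w)<p$ and unbounded if
$\Lambda(w)>p$, while both behaviours occur when $\Lambda(w)=p$. These results
contain the sufficient conditions of T.~A.~Bui [arXiv:2411.19404].
\end{abstract}

\maketitle
\tableofcontents

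\section{Introduction}

Let $n\ge1$, $X=\mathbb R^n_+=(0,\infty)^n$ and $\nu\in(-1,\infty)^n$. The
Laguerre functions of Hermite type $\varphi^\nu_k$, $k\in\mathbb N^n$, form an
orthonormal basis of $L^2(X)$. They are eigenfunctions of
\[
L_\nu=\sum_{i=1}^n\Big[-\f{\partial^2}{\partial x_i^2}+x_i^2
+\f{\nu_i^2-1/4}{x_i^2}\Big]
\]
with eigenvalues $4|k|+\lambda$, where $\lambda=2\sum_i(\nu_i+1)>0$; see
\cite{NS}. Let $\LL$ be the self-adjoint operator with these eigenfunctions and
eigenvalues, and put $\delta_j=\partial_{x_j}+x_j-(\nu_j+\f12)/x_j$. We study the
maximal function and the Riesz transforms
\[
\MM f=\sup_{t>0}|e^{-t\LL}f|,\qquad R^j_\nu=\delta_j\LL^{-1/2},
\]
and the square functions
\[
\GG f=\Big(\int_0^\infty|t\LL e^{-t\LL}f|^2\f{dt}t\Big)^{1/2},\qquad
\Sj f=\Big(\int_0^\infty|\sqrt t\,\delta_je^{-t\LL}f|^2\f{dt}t\Big)^{1/2}.
\]
All of them are bounded on $L^2(X)$. A \emph{weight} is a measurable function
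that is positive and finite almost everywhere. We call $T$ bounded on $L^p_w$ if
$\|Tf\|_{L^p_w}\le C\|f\|_{L^p_w}$ for all $f\in L^2\cap L^p_w$.

Weighted estimates for these operators were obtained in \cite{NS,B0} for
restricted $\nu$, and in \cite{BFRST} for $n=1$ and power weights. Bui \cite{B}
treated all $\nu$. Put $\gamma_\nu=\max_i\max\{0,-\f12-\nu_i\}$, and for
$\kappa\in\{0,e_1,\dots,e_n\}$ consider the condition
\begin{equation}\label{Bui}
\f1{1-\gamma_\nu}<p<\f1{\gamma_{\nu+\kappa}},\qquad
w\in A_{p(1-\gamma_\nu)}\cap RH_{(\f1{p\gamma_{\nu+\kappa}})'} .
\end{equation}
By \cite[Theorems 1.1--1.3]{B}, this condition with $\kappa=e_j$ is sufficient
for $R^j_\nu$ and $\Sj$. With $\kappa=0$ it is sufficient for $\GG$ and, if
$n=1$, for $\MM$. Riesz transforms of higher order are treated in \cite{B2}.

Our aim is to find conditions that are also necessary. Two notions are needed.
For $x,y\in X$ let $B(x,r)=\{y\in X:|x-y|<r\}$ and
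\[
h_\nu(x)=\prod_{i=1}^nx_i^{\nu_i+1/2},\quad \rho(x)=\f1{1+|x|},\quad
B_x=B(x,\rho(x)),\quad d(x,y)=\f{|x-y|\,|x+y|}2 .
\]
The function $d$ is the Agmon distance of the potential $|x|^2$ on $X$. We write
$w\in\Aloc_p(\nu,\kappa)$ if
\begin{equation}\label{Ap}
\Big(\int_Bw\,h_{\nu+\kappa}^p\,dx\Big)^{1/p}
\Big(\int_Bw^{1-p'}h_\nu^{p'}\,dx\Big)^{1/p'}
\le C\int_Bh_\nu h_{\nu+\kappa}\,dx
\end{equation}
for all $B=B(x,r)$ with $r\le\rho(x)$. For such $w$, the \emph{growth rate}
$\Lambda(w)$ is the infimum of all $\theta\ge0$ such that
\begin{equation}\label{Lambda}
w(B_x)\le C_\theta\,e^{\theta d(x,y)}\,w(B_y)
\end{equation}
whenever $\min_ix_i\ge2\rho(x)$ and $\min_iy_i\ge2\rho(y)$. It does not depend on
$p$, $\nu$ or $\kappa$. Doubling weights have $\Lambda(w)=0$, and
$\Lambda(e^{\beta|x|^2})=2|\beta|$.

We begin with the maximal function. Nowak and Szarek \cite{NSz} showed that the
four operators, conjugated by $h_\nu$, are Calder\'on--Zygmund operators for the
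measure $h_\nu^2dx$. It is therefore sufficient that \eqref{Ap} hold with
$\kappa=0$ for \emph{all} balls. This already extends Bui's estimate for $\MM$ to
$n\ge2$, a question raised in \cite{B}. For Schr\"odinger operators, Bongioanni,
Harboure and Salinas \cite{BHS} allowed polynomial growth beyond the critical
radius. Bailey \cite{Ba} allowed exponential growth in the Agmon distance at an
unspecified rate. He conjectured that the admissible weights lie between two such
classes, and proved a weaker form of this for the maximal function of the
harmonic oscillator. For the closely related Ornstein--Uhlenbeck maximal function
\cite{HTV}, Kriegler and Moukambi \cite{KM} recently characterized the weights
for the local part, and gave a sufficient, but not necessary, condition for the
whole operator. In the Laguerre setting we obtain a complete answer.

\begin{thm}\label{thmM}
Let $\nu\in(-1,\infty)^n$, $1<p<\infty$, and let $w$ be a weight. Then $\MM$ is
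bounded on $L^p_w$ if and only if $w\in\Aloc_p(\nu,0)$ and $\Lambda(w)<p$.
\end{thm}

To our knowledge this is new even for $n=1$ and $\nu=-\f12$, which is the
harmonic oscillator acting on even functions. The same weights work for the
maximal function of the Laguerre diffusion; see Remark \ref{remOU}.

We turn to the Riesz transforms. Here the local condition is weaker. It is a
local, $n$-dimensional form of the condition found by Andersen and Kerman
\cite{AK} for the Bessel Riesz transform on the half-line. That their condition
is a Muckenhoupt condition for a modified measure is used in \cite{W,LLWW}.

\begin{thm}\label{thmR}
Let $\nu\in(-1,\infty)^n$, $1<p<\infty$, $1\le j\le n$, and let $w$ be a weight.
\begin{enumerate}[{\rm(a)}]
\item If $w\in\Aloc_p(\nu,e_j)$ and $\Lambda(w)<p$, then $R^j_\nu$ is bounded on
$L^p_w$.
\item If $R^j_\nu$ is bounded on $L^p_w$, then $w\in\Aloc_p(\nu,e_j)$ and
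$\Lambda(w)\le p$.
\item The operators $R^1_\nu,\dots,R^n_\nu$ and their adjoints are all bounded on
$L^p_w$ if and only if $w\in\Aloc_p(\nu,0)$ and $\Lambda(w)<p$.
\end{enumerate}
\end{thm}

Thus $w\in\Aloc_p(\nu,e_j)$ and $\Lambda(w)<p$ is necessary and sufficient for
$R^j_\nu$, unless the growth rate is exactly $p$. One might hope to remove this
exception, as in Theorem \ref{thmM}. That is impossible.

\begin{prop}\label{propT}
Let $\nu\in(-1,\infty)^n$. The weights $w_\pm=e^{\pm|x|^2}$ belong to every class
$\Aloc_2(\nu,\kappa)$, and $\Lambda(w_\pm)=2$. Every $R^j_\nu$ is bounded on
$L^2_{w_+}$, and at least one $R^j_\nu$ is unbounded on $L^2_{w_-}$.
\end{prop}

For the square functions the results are as follows.

\begin{thm}\label{thmS}
Let $\nu\in(-1,\infty)^n$, $1<p<\infty$, and let $w$ be a weight.
\begin{enumerate}[{\rm(a)}]
\item $\GG$ is bounded on $L^p_w$ if and only if $w\in\Aloc_p(\nu,0)$ and
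$\Lambda(w)<p$.
\item Parts {\rm(a)} and {\rm(b)} of Theorem \ref{thmR} hold with $\Sj$ in place
of $R^j_\nu$.
\end{enumerate}
\end{thm}

We do not determine which weights with $\Lambda(w)=p$ are admissible for a single
$R^j_\nu$ or $\Sj$. This is the only case that the theorems leave open. The next
statement compares them with \cite{B}.

\begin{cor}\label{cor}
{\rm(a)} Condition \eqref{Bui} implies $w\in\Aloc_p(\nu,\kappa)$ and
$\Lambda(w)=0$. Hence Theorems \ref{thmM}, \ref{thmR} and \ref{thmS} contain
\cite[Theorems 1.1--1.3]{B}.

{\rm(b)} The weight $w=x_1^{\alpha_1}\cdots x_n^{\alpha_n}e^{\beta|x|^2}$ has
$\Lambda(w)=2|\beta|$. It belongs to $\Aloc_p(\nu,\kappa)$ if and only if
\[
-1-p(\nu_i+\kappa_i+\tfrac12)<\alpha_i<p(\nu_i+\tfrac32)-1,\qquad i=1,\dots,n.
\]
In particular, the range of $p$ in \eqref{Bui} is the exact range of unweighted
boundedness for each of the four operators.
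\end{cor}

Sufficiency is proved by the usual splitting into local and global parts, as in
\cite{BHS,Ba,KM}, with the sharp constant kept in the exponential decay. The main
new step is the necessity of the strict inequality $\Lambda(w)<p$. If
$\Lambda(w)\le p$, then up to a small error the semigroup moves mass across the
level sets of the averaged weight at a fixed speed. Slicing along these level
sets, we deduce from the maximal inequality that a time average of the semigroup
has norm at most $\f12$ far from the origin. Powers of this average then give an
exponential gain.

Section 2 contains the facts about $d$, weights and Calder\'on--Zygmund operators
that we need. Kernel estimates are proved in Section 3, and the results above in
Section 4.

Constants $C,c>0$, and those implicit in $\ls$, $\sim$ and $O(\cdot)$, may depend
on $n$, $\nu$, $p$ and $w$. Further dependence is shown by subscripts. We write
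$\|T\|$ for the norm of $T$ on $L^p_w$.

\section{Preliminaries}

\subsection{The Agmon distance}
Let $dm_\kappa=h_\nu h_{\nu+\kappa}\,dx$. Since all the exponents involved exceed
$-1$,
\begin{equation}\label{vol}
V_\kappa(x,r):=m_\kappa(B(x,r))\sim r^n\prod_{i=1}^n(x_i+r)^{2\nu_i+1+\kappa_i}.
\end{equation}
Hence $(R/r)^c\ls V_\kappa(x,R)/V_\kappa(x,r)\ls(R/r)^C$ for $r\le R$, and $X$,
with the Euclidean distance and the measure $m_\kappa$, is a space of homogeneous
type. We drop the index $\kappa$ when it is clear.

\begin{lem}\label{geom}
\begin{enumerate}[{\rm(i)}]
\item $d$ is a metric on $X$. Any two points are joined by a curve $\gamma$ in
$X$ with $d(\gamma(s),\gamma(s'))=|s-s'|$.
\item If $u=|x-y|/\rho(x)$ and $d=d(x,y)$, then $u\le2d+\sqrt{2d}$ and
$d\le u+u^2/2$. The ratios $\rho(x)/\rho(y)$, $(x_i+\rho(x))/(y_i+\rho(y))$ and
$m(B_x)/m(B_y)$ are $\ls(1+d)^C$.
\item There are points $z_l$ such that the balls $B_{z_l}$ cover $X$ and
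$\#\{l:d(z_l,x)\le D\}\ls(1+D)^C$ for all $x$ and $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrix $xx^T-yy^T=\f12[(x+y)(x-y)^T+(x-y)(x+y)^T]$ has trace norm
$2d(x,y)$, which gives the triangle inequality. Identify a plane through $0,x,y$
with $\mathbb C$. On this plane $d(z,z')=\f12|z^2-z'^2|$. The sector spanned by
$x$ and $y$ lies in $X$ and has opening less than $\pi/2$, so squaring maps it
injectively onto a convex sector. Take for $\gamma$ the preimage of the segment
$[x^2,y^2]$.

(ii) The first two inequalities follow from
$\max\{|x|,|x-y|\}\le|x+y|\le2|x|+|x-y|$. The others follow from them, from
$\rho(x)/\rho(y)\le1+|x-y|$, and from \eqref{vol}.

(iii) Take a maximal set with mutual $d$-distances at least $1/8$. By (ii), the
balls $B_{z_l}$ cover $X$ and the balls $B(z_l,\rho(z_l)/20)$ are disjoint.
Comparing volumes gives the count.
\end{proof}

\subsection{Local Muckenhoupt weights}
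Given $w$, $p$ and $\kappa$, put
\[
d\omega=w\,h_{\nu+\kappa}^p\,dx,\qquad d\sigma=w^{1-p'}h_\nu^{p'}\,dx,\qquad
\phi(x)=\tfrac1p\log\omega(B_x).
\]
If $W=wh_{\nu+\kappa}^{p-1}/h_\nu$, then $d\omega=W\,dm$ and
$d\sigma=W^{1-p'}dm$. So \eqref{Ap} is the $A_p(m)$ inequality for $W$. By
H\"older's inequality,
\begin{equation}\label{Holder}
m(E)\le\omega(E)^{1/p}\sigma(E)^{1/p'}\quad\text{for every measurable }E.
\end{equation}

\begin{lem}\label{wts}
Suppose that \eqref{Ap} holds whenever $r\le c_0\rho(x)$, for some $c_0>0$.
\begin{enumerate}[{\rm(i)}]
\item For every $C_0$, \eqref{Ap} holds whenever $r\le C_0\rho(x)$, and $\omega$
and $\sigma$ are doubling on these balls.
\item $|\phi(x)-\phi(y)|\ls1+d(x,y)$. Moreover, $\Lambda(w)/p$ is the infimum of
all $\theta\ge0$ such that $\phi(x)-\phi(y)\le\theta d(x,y)+C_\theta$ for all
$x,y\in X$.
\item Let $D,a_0,\theta>0$. If $\phi(x)-\phi(y)\le\theta D$ whenever $d(x,y)=D$
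and $|y|\ge a_0$, then $\Lambda(w)\le p\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $B$ satisfies \eqref{Ap} and $E\subset B$, then \eqref{Holder} gives
$\omega(B)\ls(m(B)/m(E))^p\omega(E)$, and similarly for $\sigma$. Now
$B(x,C_0\rho(x))$ is covered by boundedly many balls of radius $c\rho(x)$, with
$c$ small, and any two of them are joined by a chain of bounded length. All these
balls therefore have comparable $\omega$-measures and comparable
$\sigma$-measures. This proves (i).

(ii) By (i), $|\phi(x)-\phi(y)|\ls1$ if $d(x,y)\le1$. Summing along $\gamma$
gives the first claim. Every $x$ is within bounded $d$-distance of
$x+2\rho(x)(1,\dots,1)$, which is one of the points allowed in \eqref{Lambda}. At
such points $\omega(B_x)\sim w(B_x)h_{\nu+\kappa}(x)^p$, and
$h_{\nu+\kappa}(x)/h_{\nu+\kappa}(y)\ls(1+d(x,y))^C$ by Lemma \ref{geom}(ii).
This gives the second claim.

(iii) Divide the curve $\gamma$ from $y$ to $x$ into steps of length $D$ and one
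shorter step. The set $\{|z|<a_0\}$ has finite $d$-diameter, so boundedly many
steps start in it. Use (ii) for these steps and the short one, and the hypothesis
for all the others.
\end{proof}

\begin{lem}\label{dual}
Fix $j$. Then $w\in\Aloc_p(\nu,0)$ if and only if $w\in\Aloc_p(\nu,e_j)$ and
$w^{1-p'}\in\Aloc_{p'}(\nu,e_j)$. In that case
$\Lambda(w^{1-p'})/p'=\Lambda(w)/p$.
\end{lem}

\begin{proof}
On $B=B(x,r)$ we have $h_{\nu+e_j}\le(x_j+r)h_\nu$, and
$m_{e_j}(B)\sim(x_j+r)m_0(B)$. This proves ``only if''. For the converse,
multiply the two inequalities \eqref{Ap} and divide by
\[
\Big(\int_Bwh_{\nu+e_j}^p\Big)^{1/p}\Big(\int_Bw^{1-p'}h_{\nu+e_j}^{p'}\Big)^{1/p'}
\ge\int_Bh_{\nu+e_j}^2\sim(x_j+r)^2m_0(B).
\]
For $\kappa=0$ we have $\f1{p'}\log\sigma(B_x)=-\phi(x)+\log m_0(B_x)+O(1)$. The
last claim now follows from Lemmas \ref{geom}(ii) and \ref{wts}(ii).
\end{proof}

The next lemma is a case of a known extension theorem, which goes back to Wolff;
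see \cite{KuM}. For the properties of $A_p$ weights on spaces of homogeneous type
used in its proof, see \cite{ST,KuM}.

\begin{lem}\label{ext}
Let $w\in\Aloc_p(\nu,\kappa)$ and $B^*=B(z,2\rho(z))$. There is a weight
$\widetilde w$, comparable to $w$ on $B^*$, that satisfies \eqref{Ap} for all
balls. The constants do not depend on $z$.
\end{lem}

\begin{proof}
By convexity, $m(B(x,r)\cap B^*)\sim m(B(x,r))$ for $x\in B^*$ and
$r\le4\rho(z)$. So $(B^*,m)$ is a space of homogeneous type and $W\in A_p(B^*)$,
uniformly in $z$. Jones factorization and the reverse H\"older inequality give
$W=W_1W_2^{1-p}$ on $B^*$, with $W_i^{1+\ep}\in A_1(B^*)$ for some $\ep>0$. Let
$M$ be the Hardy--Littlewood operator of $(X,m)$, and put
$\widetilde W_i=M(W_i^{1+\ep}\chi_{B^*})^{1/(1+\ep)}$. Then
$\widetilde W_i\sim W_i$ on $B^*$, and $\widetilde W_i\in A_1(m)$ by the
Coifman--Rochberg theorem. Take
$\widetilde w=\widetilde W_1\widetilde W_2^{1-p}h_\nu h_{\nu+\kappa}^{1-p}$.
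\end{proof}

\subsection{Criteria for boundedness}
We say that $T$ has \emph{kernel} $k$, relative to $\kappa$, if
\[
Tf(x)=h_{\nu+\kappa}(x)\int_Xk(x,y)h_\nu(y)f(y)\,dy .
\]
Equivalently, $F\mapsto h_{\nu+\kappa}^{-1}T(h_{\nu+\kappa}F)$ has integral
kernel $k$ with respect to $m_\kappa$.

\begin{lem}\label{test}
Let $E,E'$ be balls and $\beta>0$. Suppose that
\begin{equation}\label{low}
|Tf|\ge\beta\,h_{\nu+\kappa}\int fh_\nu\quad\text{on }E
\end{equation}
for all bounded $f\ge0$ with compact support in $E'$. Then
$\beta\,\omega(E)^{1/p}\sigma(E')^{1/p'}\le\|T\|$. In particular, if $E=B_x$ and
$E'=B_y$, then $\beta\,m(B_y)e^{\phi(x)-\phi(y)}\le\|T\|$.
\end{lem}

\begin{proof}
Take $f=w^{1-p'}h_\nu^{p'-1}\chi_{E''}$, where $E''\subset E'$ is a compact set
on which $f$ is bounded. Then $\int fh_\nu=\|f\|_{L^p_w}^p=\sigma(E'')$. Exhaust
$E'$ by such sets. The last claim follows from \eqref{Holder}.
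\end{proof}

\begin{lem}\label{schur}
Let $w\in\Aloc_p(\nu,\kappa)$ and $\eta>0$. The operator $H_\eta$ with kernel
$e^{\phi(y)-\phi(x)-\eta d(x,y)}/m(B_y)$ is bounded on $L^p_w$.
\end{lem}

\begin{proof}
Write $B_l=B_{z_l}$. H\"older's inequality gives
$\int_{B_{l'}}|f|h_\nu\le\sigma(B_{l'})^{1/p'}\|f\chi_{B_{l'}}\|_{L^p_w}$, and
$\sigma(B_{l'})^{1/p'}\ls m(B_{l'})e^{-\phi(z_{l'})}$ by \eqref{Ap}. Hence
\[
\|\chi_{B_l}H_\eta(f\chi_{B_{l'}})\|_{L^p_w}
\ls_\eta e^{-\eta d(z_l,z_{l'})}\|f\chi_{B_{l'}}\|_{L^p_w}.
\]
By Lemma \ref{geom}(iii), the matrix $e^{-\eta d(z_l,z_{l'})}$ has bounded row
and column sums, and the balls have bounded overlap. Schur's test completes the
proof.
\end{proof}

By a Calder\'on--Zygmund operator on $(X,m)$ we mean a linear operator, possibly
Hilbert space valued, that is bounded on $L^{p_0}(m)$ for some $1<p_0<\infty$ and
is given off the support by a kernel with the standard size and smoothness
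estimates. These estimates hold if
\begin{equation}\label{CZ}
|k(x,y)|+|x-y|\,|\nabla_{x,y}k(x,y)|\ls1/V(x,|x-y|).
\end{equation}
We quote two results. The first is classical; see for instance \cite{Lo}.

\begin{thm}\label{thmCZ}
A Calder\'on--Zygmund operator on $(X,m)$ is bounded on $L^p(W\,dm)$ for
$1<p<\infty$ and $W\in A_p(m)$. Its norm is bounded in terms of the $A_p(m)$
constant of $W$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.1 and Corollary 4.2]{NSz}}]\label{thmNSz}
Let $\nu\in(-1,\infty)^n$ and let $T$ be $\MM$, $R^j_\nu$, $\GG$ or $\Sj$. Then
$F\mapsto h_\nu^{-1}T(h_\nu F)$ is bounded on $L^p(W\,dm_0)$ for $1<p<\infty$ and
$W\in A_p(m_0)$. In the last three cases it is a Calder\'on--Zygmund operator on
$(X,m_0)$, the square functions being viewed as $L^2(dt/t)$-valued linear
operators.
\end{thm}

\section{Kernel estimates}

\subsection{The heat kernel and its derivatives}
Put $\sh=\sinh2t$, $\tau=\min\{\sqrt t,1\}$ and $\zeta_i=x_iy_i/\sh$. The
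integral kernel of $e^{-t\LL}$ is $h_\nu(x)h_\nu(y)q_t(x,y)$, where (see
\cite{NS})
\begin{equation}\label{q}
q_t(x,y)=e^{-\Phi_t(x,y)}\prod_{i=1}^n\sh^{-1-\nu_i}
e^{-\zeta_i}\zeta_i^{-\nu_i}I_{\nu_i}(\zeta_i)
\end{equation}
and
\[
\Phi_t(x,y)=\tfrac14\big(\coth t\,|x-y|^2+\tanh t\,|x+y|^2\big).
\]
Note that $\Phi_t\ge d$ and $\Phi_t\sim|x-y|^2/\tau^2+\tau^2|x+y|^2$.

Let $\alpha>-1$ and $Q_\alpha=I_{\alpha+1}/I_\alpha$. The series, asymptotics and
recurrences for $I_\alpha$ \cite[Chapter 5]{L} give
\[
e^{-\zeta}\zeta^{-\alpha}I_\alpha(\zeta)\sim(1+\zeta)^{-\alpha-1/2},\qquad
Q_\alpha(\zeta)\sim\min\{\zeta,1\},\qquad
(\log(\zeta^{-\alpha}I_\alpha))'=Q_\alpha ,
\]
as well as $Q_\alpha=1+O(1/\zeta)$ and
$Q_\alpha'=1-Q_\alpha^2-(2\alpha+1)Q_\alpha/\zeta$. Also $Q_\alpha/\zeta$ is
analytic at $0$. Consequently,
\begin{equation}\label{Q}
Q_\alpha/\zeta,\quad(Q_\alpha/\zeta)',\quad\zeta(Q_\alpha-1),\quad\zeta Q_\alpha'
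\quad\text{are bounded on }(0,\infty),
\end{equation}
and
\begin{equation}\label{q2}
q_t(x,y)\sim e^{-\Phi_t(x,y)}\prod_{i=1}^n\sh^{-1/2}(\sh+x_iy_i)^{-\nu_i-1/2}.
\end{equation}
Since $h_\nu^{-1}\delta_jh_\nu=\partial_{x_j}+x_j$, we compute
$(\partial_{x_j}+x_j)q_t=b^j_tq_t$, where
\begin{equation}\label{b}
b^j_t(x,y)=\f{y_jQ_{\nu_j}(\zeta_j)-e^{-2t}x_j}{\sh}
=\f{y_j-x_j}\sh+(1-\tanh t)x_j+O\Big(\f1{x_j}\Big).
\end{equation}
The error term equals $\zeta_j(Q_{\nu_j}(\zeta_j)-1)/x_j$, so it is uniform in
$t,x,y$.

For $\kappa=0$, let $k_t$ denote either $q_t$ or $t\partial_tq_t$. For
$\kappa=e_j$, let $k_t=\sqrt t\,x_j^{-1}b^j_tq_t$. These are the kernels,
relative to $\kappa$, of $e^{-t\LL}$, $-t\LL e^{-t\LL}$ and
$\sqrt t\,\delta_je^{-t\LL}$.

\begin{prop}\label{kern}
Let $0<\eta<1$. Then
\begin{gather}
|k_t(x,y)|\ls_\eta\f{e^{-ct}e^{-(1-\eta)\Phi_t}}{V_\kappa(x,\tau)}\quad(t>0),
\qquad
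q_t(x,y)\gs_\eta\f{e^{-(1+\eta)\Phi_t}}{V_0(x,\tau)}\quad(t\le1),\label{k1}\\
\sup_{t>0}e^{(1-\eta)\Phi_t}|k_t(x,y)|
+\int_0^\infty e^{(1-\eta)\Phi_t}|k_t(x,y)|\f{dt}t
\ls_\eta\f1{V_\kappa(x,|x-y|)}.\label{k2}
\end{gather}
If $\kappa=e_j$, the upper bounds also hold with $|x-y|\,|\nabla_{x,y}k_t|$ in
place of $|k_t|$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_t(x,y)$. If $t\le1$, then $(\sh+x_iy_i)/(x_i+\tau)^2$ and its
reciprocal are $\ls1+|x-y|^2/t\ls1+\Phi$. If $t\ge1$, then
$|x|^2+|y|^2\ls\Phi$. So \eqref{q2} and \eqref{vol} give the lower bound in
\eqref{k1}, and also
\begin{equation}\label{q3}
q_t(x,y)\ls e^{-\lambda t}(1+\Phi)^Ce^{-\Phi}/V_0(x,\tau),\qquad t>0.
\end{equation}
We have $|\partial_t\Phi|\le2\Phi/\sh\le\Phi/t$. Logarithmic differentiation of
\eqref{q}, together with \eqref{Q}, yields $|t\partial_tq_t|\ls(1+t+\Phi)q_t$.
This proves \eqref{k1} for $\kappa=0$.

For $\kappa=e_j$, put $\beta=b^j_t/x_j$. We claim that
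\begin{equation}\label{beta}
|\beta|+\tau|\nabla_{x,y}\beta|\ls\f{(1+\Phi)^2}{\tau(x_j+\tau)} .
\end{equation}
Recall that $\sh\ge\tau^2$.

\textbf{Case 1: $x_j\le\tau$.} Here $y_j\ls\tau(1+\Phi)^{1/2}$ and
$\beta=\sh^{-2}y_j^2Q_{\nu_j}(\zeta_j)/\zeta_j-e^{-2t}/\sh$. So \eqref{beta}
follows from the first two bounds in \eqref{Q}.

\textbf{Case 2: $x_j>\tau$.} The second formula in \eqref{b} gives
$|b^j_t|\ls\tau^{-1}(1+\Phi)^{1/2}$. The first formula and
$|Q_{\nu_j}'|\ls1/\zeta$ give
$|\nabla b^j_t|\ls\sh^{-1}(1+y_j/x_j)\ls\tau^{-2}(1+\Phi)^{1/2}$. Again
\eqref{beta} follows.

Since $\partial_{x_i}q_t=(b^i_t-x_i)q_t$ and $q_t$ is symmetric, \eqref{beta}
also gives $\tau|\nabla_{x,y}q_t|\ls(1+\Phi)^2q_t$. Combine these bounds with
\eqref{q3}, with $|x-y|\ls\tau\Phi^{1/2}$, and with
$V_{e_j}(x,\tau)\sim(x_j+\tau)V_0(x,\tau)$. This proves \eqref{k1} for $k_t$ and
for its gradient.

Finally, \eqref{k1} with $\eta/2$ and the volume bounds after \eqref{vol} give
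\[
V_\kappa(x,|x-y|)\,e^{(1-\eta)\Phi}|k_t|\ls_\eta
e^{-ct}\Big(\f{|x-y|}\tau\Big)^ce^{-c_\eta|x-y|^2/\tau^2},
\]
and likewise for the gradient. This implies \eqref{k2}.
\end{proof}

Far from the origin we rescale time. Given $y_0\in X$, put
\begin{equation}\label{far}
a=|y_0|,\quad\Omega=B(y_0,1),\quad P_s=e^{-s\LL/a^2},\quad
\Psi_s=s+\f{d^2}{4s}=d+\f{(d-2s)^2}{4s},
\end{equation}
where $d=d(x,y)$.

\begin{lem}\label{lemfar}
Let $0<\eta<1$ and let $a$ be large in terms of $\eta$. For $x,y\in\Omega$ and
$1\le s\le a$ we have $\Phi_{s/a^2}=(1+O(1/a))\Psi_s$ and
\[
c_\eta e^{-(1+\eta)\Psi_s}\le m_0(B_y)\,q_{s/a^2}(x,y)\le C_\eta e^{-(1-\eta)\Psi_s}.
\]
\end{lem}

\begin{proof}
We have $\Phi_t=s'+d^2/(4s')$ with $s'=\f14\tanh t\,|x+y|^2$. For $t=s/a^2$ we
have $s'=s(1+O(1/a))$, which gives the first claim. Also
$1\ls V_0(y,\sqrt s/a)/m_0(B_y)\ls s^C\le\Psi_s^C$. Now apply \eqref{k1} with
$\eta/4$, using the symmetry of $q_t$.
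\end{proof}

\subsection{The Riesz kernel}
By the spectral theorem,
\begin{equation}\label{Rint}
R^j_\nu=\f1{\sqrt\pi}\lim_{\ep\to0}\int_\ep^\infty
\sqrt t\,\delta_je^{-t\LL}\,\f{dt}t
\end{equation}
strongly in $L^2$. Off the support, $R^j_\nu$ therefore has the kernel
$k=\pi^{-1/2}\int_0^\infty k_t\,dt/t$ relative to $\kappa=e_j$. By Proposition
\ref{kern}, $k$ satisfies \eqref{CZ}. Although $k_t$ changes sign, $k$ has a
definite sign along the $j$-th coordinate direction.

\begin{lem}\label{sign}
Suppose that $x\ne y$ differ only in the $j$-th coordinate. Let $I=(0,x_j)$ if
$x_j<y_j$, and $I=(x_j,\infty)$ otherwise. Let $g(u)=u^{2\nu_j+1}e^{-u^2/2}$, and
let $x^u$ be $x$ with its $j$-th coordinate replaced by $u$. Then
\begin{equation}\label{sign1}
\sgn(y_j-x_j)\,k(x,y)\ge\f1{2\sqrt\pi}\int_0^\infty\!\!\int_I
\f{g(u)}{x_jg(x_j)}\,q_t(x^u,y)\,du\,\f{dt}{t^{3/2}} .
\end{equation}
If $|x-y|\le\rho(x)$, the right-hand side is $\gs1/V_{e_j}(x,|x-y|)$.
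\end{lem}

\begin{proof}
Write $q_t=\prod_iq^i_t$ as a product of one-dimensional kernels. Put
$v(t,u)=q^j_t(u,y_j)$ and $\lambda_j=2\nu_j+2$. The equation
$v_t=v_{uu}+\f{2\nu_j+1}uv_u-u^2v$ can be written as
\[
\partial_u[g\,(v_u+uv)]=g\,(v_t+\lambda_jv).
\]
By \eqref{b}, $g\,(v_u+uv)$ tends to $0$ as $u\to0$ and as $u\to\infty$. Hence,
with $Z(t)=\int_Ig\,v\,du$,
\[
g\,(v_u+uv)\big|_{u=x_j}=\sgn(y_j-x_j)\,(Z'+\lambda_jZ).
\]
Let $F(t)=t^{-1/2}\prod_{i\ne j}q^i_t(x_i,x_i)$. Each $q^i_t(x_i,x_i)$ decreases
in $t$, by its eigenfunction expansion, so $-F'\ge F/(2t)$. Since
$y_j\notin\overline I$, $Z$ decays like $e^{-c/t}$ at $0$. It also decays
exponentially at $\infty$. Integration by parts gives
\[
\sqrt\pi\,x_jg(x_j)\sgn(y_j-x_j)\,k(x,y)=\int_0^\infty(\lambda_jF-F')Z\,dt
\ge\int_0^\infty\f{FZ}{2t}\,dt,
\]
which is \eqref{sign1}.

Now let $r=|x-y|\le\rho(x)$. Restrict the integral to $r^2/2\le t\le r^2$ and
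$|u-x_j|\le\f12\min\{x_j,r\}$. There $g(u)\sim g(x_j)$, and
$q_t\gs1/V_0(x,r)$ by \eqref{k1}. We obtain the lower bound
$c\min\{x_j,r\}/(x_jrV_0(x,r))\sim1/V_{e_j}(x,r)$.
\end{proof}

\section{Proofs of the main results}

To treat $\MM$ and $\GG$ together, we introduce
\begin{equation}\label{N}
\NN f=\sup_{t>0}|e^{-t\LL}f-e^{-2t\LL}f|\le\min\{2\MM f,\ \GG f\}.
\end{equation}
The bound by $\GG f$ is the Cauchy--Schwarz inequality on $[t,2t]$. We take
$\kappa=0$ for $\MM$, $\GG$ and $\NN$, and $\kappa=e_j$ for $R^j_\nu$ and $\Sj$.

\subsection{Sufficient conditions}

\begin{prop}\label{suff}
Let $T$ be $\MM$, $\GG$, $R^j_\nu$ or $\Sj$. If $w\in\Aloc_p(\nu,\kappa)$ and
$\Lambda(w)<p$, then $T$ is bounded on $L^p_w$.
\end{prop}

\begin{proof}
Since $T$ is continuous on $L^2$, it is enough to consider bounded $f$ with
compact support in $X$.

\textbf{Step 1.} \emph{If \eqref{Ap} holds for all balls, then $\|T\|$ is bounded
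in terms of the constant in \eqref{Ap}.} Put
$UF=h_{\nu+\kappa}^{-1}T(h_{\nu+\kappa}F)$. We must bound $U$ on
$L^p(W\,dm_\kappa)$ for $W\in A_p(m_\kappa)$.

For $T=\MM$, \eqref{k1} shows that $U$ is dominated by the Hardy--Littlewood
operator of $(X,m_0)$. For $T=\GG$, apply Theorems \ref{thmNSz} and \ref{thmCZ}.
For $T=R^j_\nu$ or $\Sj$, the scalar or $L^2(dt/t)$-valued kernel of $U$
satisfies \eqref{CZ} for $m_{e_j}$, by \eqref{k2}. Moreover, $U$ is bounded on
$L^{p_0}(m_{e_j})$ exactly when $h_\nu^{-1}T(h_\nu\,\cdot)$ is bounded on
$L^{p_0}(x_j^{1-p_0}dm_0)$. If $1<p_0<2\nu_j+3$, then
$x_j^{1-p_0}\in A_{p_0}(m_0)$, so this holds by Theorem \ref{thmNSz}. Thus $U$ is
a Calder\'on--Zygmund operator on $(X,m_{e_j})$, and Theorem \ref{thmCZ} applies.

\textbf{Step 2.} Let $B_l=B_{z_l}$ and $B_l^*=B(z_l,2\rho(z_l))$. Step 1 and
Lemma \ref{ext} give
\[
\|\chi_{B_l}T(f\chi_{B_l^*})\|_{L^p_w}\ls\|f\chi_{B_l^*}\|_{L^p_w}
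\]
uniformly in $l$. By Lemma \ref{wts}(ii), there is $\eta>0$ with
$\phi(x)-\phi(y)\le(1-3\eta)d(x,y)+C$. For $x\in B_l$ and $y\notin B_l^*$ we have
$|x-y|\gs\rho(x)$. Hence \eqref{k2}, the inequality $\Phi_t\ge d$ and Lemma
\ref{geom}(ii) give
\[
\sup_{t>0}|k_t(x,y)|+\int_0^\infty|k_t(x,y)|\f{dt}t
\ls\f{e^{-(1-2\eta)d(x,y)}}{m(B_y)}
\ls\f{e^{\phi(y)-\phi(x)-\eta d(x,y)}}{m(B_y)} .
\]
The left-hand side also dominates the $L^2(dt/t)$ norm of $k_t$. Therefore
$|T(f\chi_{X\setminus B_l^*})|\ls H_\eta|f|$ on $B_l$. We conclude by Lemma
\ref{schur} and the bounded overlap of the balls $B_l^*$.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{necloc}
If $T\in\{\NN,R^j_\nu,\Sj\}$ is bounded on $L^p_w$, then
$w\in\Aloc_p(\nu,\kappa)$.
\end{prop}

\begin{proof}
Let $K$ be a large constant, and let $c_0$ be small in terms of $K$. Take
$B=B(x_0,r)$ and $B'=B(x_0+Kre_j,r)$ with $r\le c_0\rho(x_0)$; for $T=\NN$ take
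$j=1$. We show that \eqref{low} holds with $\beta\gs_K1/m(B)$ when $(E,E')$ is
$(B,B')$ or $(B',B)$. Let $x\in E$ and $y\in E'$.

\textbf{Case 1: $T=\NN$.} For $t=r^2$,
\[
\Phi_t-\Phi_{2t}\ge\f{|x-y|^2}{4\sinh2t}-\f t4|x+y|^2\ge cK^2-1 .
\]
So $q_{2t}\ge2q_t$ by \eqref{q2}. By \eqref{k1}, $q_{2t}-q_t\gs_K1/m(B)$.

\textbf{Case 2: $T=R^j_\nu$.} At the centres of $E$ and $E'$, Lemma \ref{sign}
gives $|k|\ge c/V(x_0,Kr)$, with $c$ independent of $K$. By \eqref{CZ}, $k$
varies on $E\times E'$ by at most $CK^{-1}/V(x_0,Kr)$. So $k$ has constant sign
there, and $|k|\gs_K1/m(B)$.

\textbf{Case 3: $T=\Sj$.} Let $r^2\le t\le2r^2$. If $x_j\ge r$, then \eqref{b}
gives $b^j_t=(y_j-x_j)/\sh+O(1/r)$, so $\sgn(y_j-x_j)b^j_t\gs1/r$. If $x_j<r$,
then $y_j\sim Kr$ and $y_jQ_{\nu_j}(\zeta_j)\gs Kx_j$, so $b^j_t\gs x_j/r^2$. In
both cases $\sgn(y_j-x_j)k_t\gs q_t/(x_j+r)\gs_K1/m(B)$. Now use
\begin{equation}\label{lin}
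\Big|\int_J\sqrt t\,\delta_je^{-t\LL}f\,\f{dt}t\Big|\le\Sj f
\qquad\text{whenever }\int_J\f{dt}t\le1 .
\end{equation}

In all three cases, Lemma \ref{test} bounds both
$\omega(B)^{1/p}\sigma(B')^{1/p'}$ and $\omega(B')^{1/p}\sigma(B)^{1/p'}$ by
$Cm(B)$. Multiply these bounds and use \eqref{Holder} for $B'$. Since
$m(B')\sim m(B)$, we obtain \eqref{Ap} for $B$. Lemma \ref{wts}(i) finishes the
proof.
\end{proof}

\begin{prop}\label{necglob}
If $T\in\{\NN,R^j_\nu,\Sj\}$ is bounded on $L^p_w$, then $\Lambda(w)\le p$.
\end{prop}

\begin{proof}
By Proposition \ref{necloc}, Lemma \ref{wts} is available. Fix a small $\ep>0$,
and put $\ep_1=\ep^2/20$ and $\eta=\ep_1^2/20$. Let $D$ be large in terms of
$\ep$. Let $d(x,y)=D$, with $a=|y|$ large in terms of $\ep$ and $D$. Below,
$o(1)$ refers to $a\to\infty$; thus $a|x-y|=D+o(1)$. We use Lemma \ref{lemfar}
with $y_0=y$, and write $t=s/a^2$.

We shall find $\tilde x,\tilde y$ within $d$-distance $C\ep D$ of $x,y$ such that
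\eqref{low} holds for $E=B_{\tilde x}$ and $E'=B_{\tilde y}$, with
\begin{equation}\label{goal}
\beta\gs_\ep e^{-(1+\ep)D}/m(B_{\tilde y}).
\end{equation}
Lemmas \ref{test} and \ref{wts}(ii) then give
$\phi(x)-\phi(y)\le(1+C\ep)D$ for large $D$. By Lemma \ref{wts}(iii),
$\Lambda(w)\le p(1+C\ep)$, and we let $\ep\to0$.

In each case we will have $|\tilde x-\tilde y|=|x-y|$. So $d=D+O(1)$ on
$E\times E'$. All estimates below are on this set.

\textbf{Case 1: $T=\NN$.} Take $\tilde x=x$, $\tilde y=y$ and $s=D/2$. Then
$\Psi_s=D+O(1)$ and $\Psi_{2s}=\f54D+O(1)$. By Lemma \ref{lemfar},
$q_t-q_{2t}\gs_\eta e^{-(1+\eta)D}/m_0(B_y)$.

\textbf{Case 2: $T=R^1_\nu$ and $n=1$.} Take $\tilde x=x$ and $\tilde y=y$. By
Lemma \ref{sign}, $k$ has constant sign on $E\times E'$. In \eqref{sign1},
restrict $u$ to within $1/a$ of the first variable, and restrict $t$ by
$|2s-D|\le1$. Lemma \ref{lemfar} gives
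$|k|\gs_\eta D^{-3/2}e^{-(1+\eta)D}/(a\,m_0(B_y))$, and
$a\,m_0(B_y)\sim m_{e_1}(B_y)$.

For the remaining cases, put $v=(\tilde y-\tilde x)/|\tilde y-\tilde x|$. If
$\tilde x_j\ge\ep D/a$ and $D/4\le s\le D$, then \eqref{b} gives
\begin{equation}\label{b2}
\f{b^j_t}a=\f D{2s}v_j+\f{y_j}a+O\Big(\f1{\ep D}\Big)+o(1).
\end{equation}

\textbf{Case 3: $T=R^j_\nu$ or $\Sj$, and $n\ge2$.} Let
$\tilde x=x+(2\ep D/a)(1,\dots,1)$ and $\tilde y=\tilde x+|x-y|v$, where the unit
vector $v$ makes an angle at most $\ep$ with $y-x$. Then $\tilde y\in X$. As $v$
varies, $v_j$ fills an interval of length at least $1-\cos\ep\ge\ep^2/3$. So we
can choose $v$ with $|v_j+y_j/a|\ge\ep^2/6$.

By \eqref{b2}, $b^j_t$ has constant sign, and $|b^j_t|\ge\ep^2a/10$, for $t$ in
$J=\{t:|2s-D|\le\ep_1D\}$. On $E$ the $j$-th coordinate is
$\ls D(\tilde y_j+\rho(\tilde y))$. Hence, with $J_0=\{t:|2s-D|\le1\}\subset J$,
Lemma \ref{lemfar} and \eqref{vol} give
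\begin{equation}\label{main}
\Big|\int_Jk_t\f{dt}t\Big|\ge\Big|\int_{J_0}k_t\f{dt}t\Big|
\gs_\ep\f{D^{-3/2}e^{-(1+\eta)D}}{m_{e_j}(B_{\tilde y})}.
\end{equation}
For $\Sj$, this and \eqref{lin} prove \eqref{goal}.

For $R^j_\nu$ we must also estimate the times outside $J$. The exponent $\Phi_t$
is a convex function of $\tanh t$. By Lemma \ref{lemfar}, it equals $D+O(1)$ at
the centre of $J$, and it is at least $(1+\ep_1^2/4)D$ at the endpoints of $J$.
The latter bound therefore holds everywhere outside $J$. Since
$(1-\eta)(1+\ep_1^2/4)\ge1+3\eta$, \eqref{k2} gives
\[
\int_{(0,\infty)\setminus J}|k_t|\f{dt}t\ls_\ep
\f{e^{-(1+3\eta)D}}{m_{e_j}(B_{\tilde y})} .
\]
For large $D$ this is less than half of the lower bound in \eqref{main}. So
\eqref{goal} follows.

\textbf{Case 4: $T=S^1_{\LL}$ and $n=1$.} Take $\tilde x=x$ and $\tilde y=y$, and
use the times with $|2s-(1+\ep)D|\le1$. Here $v_1=\pm1$ and $y/a=1$, so
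\eqref{b2} gives $b^1_t\ge\ep a/3$. Also $\Psi_s\le(1+\ep^2)D+C$. As in
\eqref{main}, Lemma \ref{lemfar} and \eqref{lin} give \eqref{goal}.
\end{proof}

\subsection{The maximal function}
From now on $\kappa=0$. With the notation \eqref{far} and $\ell\ge1$, put
\[
A=\f1\ell\int_\ell^{2\ell}P_s\,ds,\qquad A_\Omega=\chi_\Omega A\chi_\Omega .
\]

\begin{lem}\label{key}
Let $w\in\Aloc_p(\nu,0)$. Suppose that there is $\ell\ge1$ such that
$\|A_\Omega\|\le\f12$ whenever $|y_0|$ is large enough. Then $\Lambda(w)<p$.
\end{lem}

\begin{proof}
Let $\eta=1/(12\ell)$, let $N$ be a large integer, and put $D=3N\ell$. Let
$d(x_0,y_0)=D$, with $a=|y_0|$ large in terms of $N$ and $\ell$. Let
$x\in B_{x_0}$ and $y\in B_{y_0}$; both points lie in $\Omega$.

The kernel $A^N(x,y)$ of $A^N$ is the expectation of $q_{s/a^2}(x,y)$, where $s$
is a sum of $N$ independent variables, uniform on $[\ell,2\ell]$. By Chebyshev's
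inequality, $|s-D/2|\le\ell\sqrt N$ with probability at least $\f12$. For such
$s$ we have $\Psi_s\le D+C\ell$. Lemma \ref{lemfar} gives
\begin{equation}\label{AN}
A^N(x,y)\ge c_\ell\,e^{-(1+\eta)D}/m_0(B_{y_0}),
\end{equation}
where $c_\ell$ does not depend on $N$ or $a$.

Since all kernels are positive,
\[
0\le A^N(x,y)-A_\Omega^N(x,y)\le\sum_{i=1}^{N-1}\int_{X\setminus\Omega}
A^i(x,z)A^{N-i}(z,y)\,dm_0(z).
\]
For $z\notin\Omega$ we have $|z-y|\ge\f12$. So \eqref{k1} gives
$A^{N-i}(z,y)\ls e^{-ca^2/(N\ell)}/m_0(B_{y_0})$. It also gives
$\int A^i(x,z)\,dm_0(z)\ls1$. Hence, for large $a$, \eqref{AN} holds for
$A_\Omega^N$ with $c_\ell/2$.

Apply Lemma \ref{test} to $A_\Omega^N$, whose norm is at most $2^{-N}$. Since
$\eta D=N/4$,
\[
\phi(x_0)-\phi(y_0)\le D+\f N4-N\log2+C_\ell\le D-\f N3=\Big(1-\f1{9\ell}\Big)D,
\]
provided that $N$ was chosen large enough in terms of $\ell$. Lemma
\ref{wts}(iii) completes the proof.
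\end{proof}

\begin{prop}\label{strict}
If $\NN$ is bounded on $L^p_w$, then $w\in\Aloc_p(\nu,0)$ and $\Lambda(w)<p$.
\end{prop}

\begin{proof}
Write $\psi=\phi(x)-\phi(y)$ and $d=d(x,y)$. By Propositions \ref{necloc} and
\ref{necglob}, $w\in\Aloc_p(\nu,0)$ and
\begin{equation}\label{Lip}
\psi\le(1+\eta)d+C_\eta\qquad\text{for every }\eta>0.
\end{equation}
Fix $0<\ep<\f12$ and put $\eta=c_1\ep^2$, where $c_1$ is a small absolute
constant. Let $\ell$ be large in terms of $\ep$, and $a$ large in terms of $\ep$
and $\ell$.

\textbf{Step 1.} \emph{If $x,y\in\Omega$, $\ell\le s\le4\ell$ and
$|\psi-2s|\ge\ep\ell$, then}
\begin{equation}\label{off}
q_{s/a^2}(x,y)\le C_\ep\,e^{-\eta\ell}\,\f{e^{-\psi-\eta d}}{m_0(B_y)} .
\end{equation}
Since $2\Psi_s\ge\ell+d$, Lemma \ref{lemfar} reduces this to showing that
$\psi\le(1-3\eta)\Psi_s+C_\ep$.

Suppose first that $|d-2s|\ge\ep\ell/2$. Then
\[
\f{\Psi_s-d}{\Psi_s}=\f{(d-2s)^2}{4s^2+d^2}\ge c\ep^2
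\]
with an absolute constant $c$, and the claim follows from \eqref{Lip}. Suppose
next that $|d-2s|<\ep\ell/2$. Then $d\le9\ell$, $\Psi_s\le25\ell$ and
$|\psi-d|>\ep\ell/2$. By \eqref{Lip}, $\psi-d\le9\eta\ell+C_\eta<\ep\ell/2$. Hence
$\psi\le d-\ep\ell/2\le(1-\ep/50)\Psi_s$, and the claim follows again.

\textbf{Step 2.} Let $f\ge0$ be bounded and supported in $\Omega$. Slice it as
\[
f=\sum_{i\in\mathbb Z}f_i,\qquad f_i=f\chi_{\{i\ep\ell\le\phi<(i+1)\ep\ell\}} .
\]
For $x\in\Omega$ and $\ell\le s\le2\ell$, let $\mathcal I(x,s)$ be the set of $i$
with $|\phi(x)-2s-i\ep\ell|\le2\ep\ell$.

If $i\notin\mathcal I(x,s)$, then $|\psi-2s|\ge\ep\ell$ wherever $f_i(y)\ne0$. So
\eqref{off} applies to $P_sf_i(x)$. If $i\in\mathcal I(x,s)$, we write
$P_sf_i\le\NN f_i+P_{2s}f_i$. In this case
$|\psi-4s|\ge2\ell-3\ep\ell\ge\ep\ell$ wherever $f_i(y)\ne0$. So \eqref{off}, with
$2s$ in place of $s$, applies to $P_{2s}f_i(x)$. Altogether,
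\[
P_sf(x)\le\sum_{i\in\mathcal I(x,s)}\NN f_i(x)+C_\ep e^{-\eta\ell}H_\eta f(x).
\]

Fix $x$. Each $i$ belongs to $\mathcal I(x,s)$ for a set of $s$ of measure at
most $2\ep\ell$, and at most $5/\ep$ values of $i$ occur as $s$ ranges over
$[\ell,2\ell]$. Averaging in $s$ and using H\"older's inequality, we get
\[
Af(x)\le2\ep\Big(\f5\ep\Big)^{1/p'}\Big(\sum_i\NN f_i(x)^p\Big)^{1/p}
+C_\ep e^{-\eta\ell}H_\eta f(x).
\]
The $f_i$ have disjoint supports. By Lemma \ref{schur} and the positivity of $A$,
\[
\|A_\Omega\|\le10\,\ep^{1/p}\|\NN\|+C_\ep e^{-\eta\ell}.
\]
This is at most $\f12$ if we first take $\ep$ small and then $\ell$ large. Now
apply Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
Sufficiency is Proposition \ref{suff}. Necessity follows from \eqref{N} and
Proposition \ref{strict}.
\end{proof}

\begin{rem}\label{remOU}
Theorem \ref{thmM} also holds for the larger operator
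$\sup_{t>0}e^{\lambda t}|e^{-t\LL}f|$. Indeed, the supremum over $t\le1$ is at
most $e^\lambda\MM f$. For $t\ge1$, \eqref{q3} gives
$e^{\lambda t}q_t\ls_\eta e^{-(1-\eta)d}/m_0(B_y)$, so Lemma \ref{schur} applies
when $\Lambda(w)<p$. After conjugation by $\varphi_0^\nu$, this is the maximal
function of the Laguerre diffusion. For $\nu=(-\f12,\dots,-\f12)$, that diffusion
is the Ornstein--Uhlenbeck semigroup acting on functions that are even in each
variable.
\end{rem}

\subsection{The Riesz transforms}

\begin{proof}[Proof of Theorem \ref{thmR}]
Part (a) is Proposition \ref{suff}. Part (b) follows from Propositions
\ref{necloc} and \ref{necglob}.

For (c), note that $(R^j_\nu)^*$ is bounded on $L^p_w$ if and only if $R^j_\nu$
is bounded on $L^{p'}_{w^{1-p'}}$. So the conditions are sufficient, by (a) and
Lemma \ref{dual}.

Conversely, suppose that all $R^j_\nu$ and $(R^j_\nu)^*$ are bounded on $L^p_w$.
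By (b) and Lemma \ref{dual}, $w\in\Aloc_p(\nu,0)$. We verify the hypothesis of
Lemma \ref{key}. Given $y_0$ with $a=|y_0|$ large, choose $j$ with
$(y_0)_j\ge a/\sqrt n$. For $x,y\in\Omega$ and $t\le1$, \eqref{b} gives
\[
b^j_t(x,y)+b^j_t(y,x)=(1-\tanh t)(x_j+y_j)+O(1/a)\ge ca .
\]
For $t\ge1$ we have $\Phi_t\gs a^2$, so $|b^j_t|q_t\ls e^{-ct-ca^2}$ by
\eqref{k1}.

Let $f,g\ge0$ be bounded, with compact support in $\Omega$. In \eqref{Rint}, the
times $t\le1$ make a nonnegative contribution to
$\langle(R^j_\nu+(R^j_\nu)^*)f,g\rangle$. Keeping only
$\ell/a^2\le t\le2\ell/a^2$ among them, we get
\[
\big\langle(R^j_\nu+(R^j_\nu)^*)f,g\big\rangle\ge
c\,\ell^{1/2}\langle Af,g\rangle-Ce^{-ca^2}\int fh_\nu\int gh_\nu .
\]
By H\"older's inequality,
\[
\int fh_\nu\int gh_\nu\le\sigma(\Omega)^{1/p'}\omega(\Omega)^{1/p}
\|f\|_{L^p_w}\|g\|_{L^{p'}_{w^{1-p'}}} .
\]
The set $\Omega$ has $d$-diameter $\ls a$. So Lemmas \ref{geom} and
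\ref{wts}(ii), together with \eqref{Ap}, give
$\sigma(\Omega)^{1/p'}\omega(\Omega)^{1/p}\le e^{Ca}$. Therefore
\[
\|A_\Omega\|\ls\ell^{-1/2}\max_j\big(\|R^j_\nu\|+\|(R^j_\nu)^*\|\big)+e^{Ca-ca^2}.
\]
This shows that $\|A_\Omega\|\le\f12$ for a fixed large $\ell$ and all large $a$.
By Lemma \ref{key}, $\Lambda(w)<p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propT}]
The claims about $\Aloc_2$ and $\Lambda$ are cases of Corollary \ref{cor}(b),
whose proof does not use this proposition.

Let $\mathcal H_\nu$ be the Hankel transform with kernel
$\prod_i\sqrt{x_i\xi_i}\,J_{\nu_i}(x_i\xi_i)$. It is a unitary involution of
$L^2(X)$. By Weber's formula \cite[Chapter 5]{L},
$\mathcal H_\nu e^{-u|\xi|^2}\mathcal H_\nu$ has the integral kernel
\[
\mathcal W_u(x,y)=\prod_i\f{\sqrt{x_iy_i}}{2u}\,e^{-(x_i^2+y_i^2)/4u}\,
I_{\nu_i}\Big(\f{x_iy_i}{2u}\Big).
\]
Put $u=u(t)=(1-e^{-4t})/4$. Comparison with \eqref{q} shows that
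$e^{|x|^2/2}e^{-t\LL}e^{-|y|^2/2}$ has the integral kernel
$e^{-nt}\mathcal W_u(e^{-2t}x,y)$. Moreover,
$e^{|x|^2/2}\delta_je^{-|x|^2/2}=\partial_{x_j}-(\nu_j+\f12)/x_j$ and
$(z^{-\alpha}J_\alpha)'=-z^{-\alpha}J_{\alpha+1}$. Hence, for $f\in L^2_{w_+}$ and
$F=\mathcal H_\nu(e^{|x|^2/2}f)$,
\[
e^{|x|^2/2}\delta_je^{-t\LL}f=-\mathcal H_{\nu+e_j}
\big[\xi_j\,e^{-e^{4t}u|\xi|^2}e^{nt}F(e^{2t}\xi)\big].
\]

Since $e^{4t}u\ge t$, we have
$\int_0^\infty t^{-1/2}|\xi|e^{-e^{4t}u|\xi|^2}dt\le\sqrt\pi$. We now use
\eqref{Rint}, Fatou's lemma, the Cauchy--Schwarz inequality in $t$, and the
substitution $\xi\mapsto e^{-2t}\xi$. This gives
\[
\|R^j_\nu f\|_{L^2_{w_+}}^2\ls\int_X|F(\xi)|^2
\int_0^\infty t^{-1/2}e^{-2t}|\xi|\,e^{-u(t)|\xi|^2}\,dt\,d\xi .
\]
The inner integral is bounded, because $u(t)\sim\min\{t,1\}$. As
$\|F\|_2=\|f\|_{L^2_{w_+}}$, every $R^j_\nu$ is bounded on $L^2_{w_+}$.

If every $R^j_\nu$ were also bounded on $L^2_{w_-}$, then every $(R^j_\nu)^*$
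would be bounded on $L^2_{w_+}$. Theorem \ref{thmR}(c) would give
$\Lambda(w_+)<2$, which is false.
\end{proof}

\subsection{The square functions}

\begin{proof}[Proof of Theorem \ref{thmS}]
In both parts, sufficiency is Proposition \ref{suff}. Necessity in (a) follows
from \eqref{N} and Proposition \ref{strict}. Necessity in (b) follows from
Propositions \ref{necloc} and \ref{necglob}.
\end{proof}

\subsection{Muckenhoupt weights and power weights}

\begin{proof}[Proof of Corollary \ref{cor}]
For $B=B(x,r)$ let $\langle\cdot\rangle$ denote the Lebesgue average over $B$. If
all $\alpha_i>-1$, then
\begin{equation}\label{pow}
\Big\langle\prod_iy_i^{\alpha_i}\Big\rangle\sim\prod_i(x_i+r)^{\alpha_i}.
\end{equation}

(a) The $A_p$ and reverse H\"older conditions are self-improving. So there are
exponents $\f1{1-\gamma_\nu}<p_0<p<q_0<\f1{\gamma_{\nu+\kappa}}$ with
$w\in A_{p/p_0}\cap RH_{(q_0/p)'}$. By H\"older's inequality and these two
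conditions,
\[
\langle wh_{\nu+\kappa}^p\rangle^{1/p}\ls\langle w\rangle^{1/p}
\langle h_{\nu+\kappa}^{q_0}\rangle^{1/q_0},\qquad
\langle w^{1-p'}h_\nu^{p'}\rangle^{1/p'}\ls\langle w\rangle^{-1/p}
\langle h_\nu^{p_0'}\rangle^{1/p_0'} .
\]
Since $q_0\gamma_{\nu+\kappa}<1$ and $p_0'\gamma_\nu<1$, \eqref{pow} shows that
the product of the right-hand sides is $\sim\langle h_\nu h_{\nu+\kappa}\rangle$.
This is \eqref{Ap}. As $w$ is doubling, Lemma \ref{geom}(ii) gives
$w(B_x)\ls(1+d(x,y))^Cw(B_y)$. Thus $\Lambda(w)=0$.

(b) We have $\big||x|^2-|y|^2\big|\le2d(x,y)$, with equality when $x$ and $y$ lie
on a ray from the origin. Together with Lemma \ref{geom}(ii), this gives
$\Lambda(w)=2|\beta|$. It also shows that $e^{\beta|x|^2}$ is comparable to a
constant on each $B_x$. The stated inequalities say exactly that both integrals
on the left of \eqref{Ap} converge near the boundary. When they do, \eqref{Ap}
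follows from \eqref{pow}. For $\alpha=0$ the inequalities read
$\f1{1-\gamma_\nu}<p<\f1{\gamma_{\nu+\kappa}}$, and the last claim follows from
Theorems \ref{thmM}, \ref{thmR} and \ref{thmS}.
\end{proof}

\end{document}
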